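\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notations}
\newtheorem*{oftp}{Organization of this paper}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Qur}{\Q_p^{\mathrm{ur}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
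\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\sml}{sim}

\title[Components of unitary Shimura varieties]{On the connected components of unitary Shimura varieties over arbitrary CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the prime-to-$p$ Hecke action on the connected components of Shimura varieties for unitary similitude groups in odd variables over a CM field $L$. Oki treated the case where $L/\Q$ is abelian, and we remove this hypothesis. For Galois $L$ we give a necessary and sufficient condition for transitivity. It can fail exactly in the degrees divisible by $16$ if $p>2$, and by $8$ if $p=2$. Among fields with solvable Galois closure it can fail exactly in the degrees $8,12,16,\ldots$. For arbitrary $L$, the least degree not divisible by $4$ in which it fails is $30$. We also determine all possible numbers of orbits.
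\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime number $p$. Let $(G,X)$ be a Shimura datum and $K_p$ a compact open subgroup of $G(\Qp)$. As $K^p$ runs through the compact open subgroups of $G(\A_f^p)$, the Shimura varieties
\[
\Sh_{K^pK_p}(G,X)=G(\Q)\backslash X\times G(\A_f)/K^pK_p
\]
form a tower with an action of $G(\A_f^p)$. Write $\pi_0(\Sh_{K_p}(G,X))$ for the projective limit of their sets of connected components. This paper concerns the following question.
\begin{itemize}
\item[(T)] Does $G(\A_f^p)$ act transitively on $\pi_0(\Sh_{K_p}(G,X))$?
\end{itemize}
The most important levels are the parahoric subgroups and the Bruhat--Tits subgroups, that is, the full compact stabilizers of facets. At these levels, (T) enters the study of stratifications modulo $p$ (\cite{HR17}, \cite{HZ20}) and of the Hecke orbit conjecture (\cite{Xia20}).

Weak approximation gives an affirmative answer when $G$ is unramified at $p$. Oki \cite{Oki21} found negative examples among unitary similitude groups in odd variables over CM fields abelian over $\Q$. He proved that such fields give negative examples exactly in the degrees divisible by $32$ if $p>2$, and by $8$ if $p=2$. He also gave sufficient local conditions for transitivity, and left non-abelian CM fields as a problem. We take up this problem here.

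\subsection{Main theorems}

Let $L$ be a CM field of degree $d$ with maximal totally real subfield $L^+$. Let $V$ be a non-degenerate $L/L^+$-hermitian space of \emph{odd} dimension and any signature. Let $G_V$ be its group of unitary similitudes with rational multiplier, and $(G_V,X_V)$ the usual Shimura datum, as in \cite[\S1.1]{Oki21}. We denote the question (T) for this datum by (T$_{V,K_p}$).

Let $\cP$ be the set of odd integers $n$ that occur as the index of a maximal subgroup in a non-abelian finite simple group not isomorphic to the alternating group $\fA_n$.

\begin{thm}\label{m1}
The question \textup{(T$_{V,K_p}$)} is affirmative for every $V$ over $L$ and every compact open $K_p$ in each of the following cases:
\begin{enumerate}
\item $L/\Q$ is Galois, and either $p>2$ and $d\notin16\Z$, or $p=2$ and $d\notin 8\Z$;
\item $L/\Q$ is Galois and the ramification index of $L^+/\Q$ at $p$ is odd;
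\item $d=4$;
\item $d\notin4\Z$ and the Galois closure of $L/\Q$ is solvable;
\item $d\notin4\Z$, and $d/2$ is a prime power or has no divisor in $\cP$.
\end{enumerate}
\end{thm}

The degree conditions in (i), (iii) and (iv) are optimal, and solvability cannot be dropped from (iv).

\begin{thm}\label{m2}
For every $p$, and in each of the following cases, there are infinitely many CM fields $L$ of degree $d$ such that \textup{(T$_{V,K_p}$)} is negative for every $V$ over $L$ and every compact open $K_p$:
\begin{enumerate}
\item $d\in16\Z$ if $p>2$, and $d\in8\Z$ if $p=2$, with $L/\Q$ Galois;
\item $d\in4\Z$ and $d\geq8$, with solvable Galois closure;
\item $d\in30\Z$.
\end{enumerate}
\end{thm}

For Galois fields we can decide (T) field by field. This also completes the abelian case; see Remark \ref{abel}.

\begin{thm}\label{m3}
Let $L/\Q$ be Galois, and let $K_p$ be parahoric or Bruhat--Tits. Then \textup{(T$_{V,K_p}$)} is negative if and only if $L$ has a quadratic subfield $k$ with the following properties:
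\begin{itemize}
\item[(a)] complex conjugation is a power of every element of $\Gal(L/\Q)$ that acts non-trivially on $k$;
\item[(b)] $p$ is the one and only prime that is non-split in $k$ and whose decomposition group in $\Gal(L/\Q)$ has non-cyclic Sylow $2$-subgroups;
\item[(c)] $p$ is inert in $k$, or $K_p$ is parahoric and the inertia group at $p$ has cyclic Sylow $2$-subgroups.
\end{itemize}
In this case there are exactly two orbits.
\end{thm}

Fields that are not Galois can give more orbits.

\begin{thm}\label{m4}
For any $L$, $V$ and $K_p$, the number of $G_V(\A_f^p)$-orbits on $\pi_0(\Sh_{K_p}(G_V,X_V))$ divides $4$ if $p>2$, and divides $8$ if $p=2$. It is at most $2$ if $K_p$ is Bruhat--Tits. Conversely, each divisor of $4$ if $p>2$, and of $8$ if $p=2$, is the number of orbits for infinitely many $L$, for every $V$ over $L$ and every parahoric $K_p$.
\end{thm}

\begin{rem}
\begin{enumerate}
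\item Theorems \ref{m1} and \ref{m2} determine the degrees of negative examples completely among Galois fields, and among fields with solvable Galois closure. Among all CM fields they settle every $d\in4\Z$ and every $d\leq40$.
\item We do not settle all $d\equiv2\bmod4$ for non-solvable fields. The first degree left open is $42$. The degrees in Theorem \ref{m1} (v) have positive lower density (Proposition \ref{dens}), as do those in Theorem \ref{m2} (iii).
\item For abelian fields, Theorem \ref{m1} (ii) is due to Oki. It is false for non-Galois fields, even if $L^+$ is unramified at $p$ (Remark \ref{unram}).
\end{enumerate}
\end{rem}

\subsection{The question of Bruhat--Colliot-Th\'el\`ene--Sansuc--Tits}

Consider the $\Q$-torus
\[
T:=\{t\in\Res_{L/\Q}\G_m\mid \N_{L/L^+}(t)\in\G_m\},
\]
and let $\nu\colon T\to\G_m$ be the norm. Let $K_T$ be the maximal compact subgroup of $T(\Qp)$, and $K_T^\circ$ the kernel of the Kottwitz map. Oki showed that (T$_{V,K_p}$) is equivalent to $T(\Q)K_T=T(\Qp)$ at Bruhat--Tits level, and to $T(\Q)K_T^\circ=T(\Qp)$ at parahoric level. The first equality is an instance of a question recorded in \cite[Remark 8.3]{CS87} and studied in \cite{CS07}. Zidani \cite{Zid26} has recently constructed other tori for which it fails.

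We follow Oki's reduction to $T$, but we replace his analysis of $R$-equivalence by a duality (Theorem \ref{dual}). It expresses the obstruction in terms of quadratic fields contained in \emph{all reflex fields} of $L$. This is an explicit form, for $T$, of the theory of weak approximation of Voskresenski\u{\i} and Sansuc \cite{San81}. Closely related groups, with local conditions at every place, were used to compute the Tamagawa number of $T$ by Guo--Sheu--Yu \cite{GSY22}, R\"ud \cite{Rud20} and Liang--Oki--Yang--Yu \cite{LOYY24}.

The main work is to decide when such quadratic fields exist. The affirmative results come from Hilbert reciprocity in the Galois case, and from an inductive Frattini argument when $d/2$ is odd. The negative examples are built from the groups $\Z/4\rtimes\Z/4$, $\Z/8\rtimes(\Z/8)^\times$, $(\Z/2)^{m-1}\rtimes\Z/m$ and $\fA_5$. For $m=3$ the third group gives the sextic $\fA_4$-fields, which are familiar from the Hasse norm principle \cite{DP87}.

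\begin{oftp}
Section \ref{pre} attaches groups of square classes to $L$ and proves an existence lemma for cocycles. Section \ref{loc} computes $\nu(K_T)$ and $\nu(K_T^\circ)$ modulo squares. Section \ref{glob} contains the duality, the affirmative results and the examples. Section \ref{shim} transfers them to Shimura varieties.
\end{oftp}

\begin{nota}
\begin{itemize}
\item For a field $k$ of characteristic zero, $\Gamma_k$ is its absolute Galois group, mapped to $\Gamma:=\Gamma_\Q$ by a choice of embedding. We put $H(k):=k^\times/k^{\times2}=\Hom(\Gamma_k,\{\pm1\})$. The image of $a\in H(\Q)$ in $H(\Q_v)$ is $a_v$.
\item The Hilbert symbol of a local field $k$ is $(\ ,\ )_k$, or $(\ ,\ )_v$ if $k=\Q_v$. For a subgroup $U$ of $\Qp^\times$ or of $H(\Qp)$, its annihilator in $H(\Qp)$ is $U^\perp$.
\item The class of the unramified quadratic extension of $\Qp$ is $u$. Thus $(\Z_p^\times)^\perp=\langle u\rangle$.
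\item We put $g:=d/2$, $Y:=\Hom(L,\Qbar)$ and $Y^+:=\Hom(L^+,\Qbar)$. The image of $\Gamma$ in the permutation group of $Y$ is $\cG$. Complex conjugation is a central element $\iota\in\cG$, and $Y^+=Y/\langle\iota\rangle$. A \emph{CM type} is a subset $\Phi\subset Y$ with $Y=\Phi\sqcup\iota\Phi$.
\end{itemize}
\end{nota}

\section{Preliminaries}\label{pre}

\subsection{Square classes attached to a CM field}

Write $L=L^+(\sqrt\delta)$. For a field $k$ of characteristic zero, let $W(k)\subset H(k)$ be the subgroup generated by the elements $\N_{B/k}(\delta)$, where $B$ runs through the field factors of $L^+\otimes k$. Put $W_\ell:=W(\Ql)$.

A factor $B$ corresponds to a $\Gamma_k$-orbit in $Y^+$. Modulo squares, $\N_{B/k}(\delta)$ is the discriminant of $L\otimes_{L^+}B$ over $k$. As a character, it is therefore the \emph{sign of the action of $\Gamma_k$ on the preimage of this orbit in $Y$}. The class $a_0:=\N_{L^+/\Q}(\delta)$ lies in every $W(k)$, and $a_0(\iota)=(-1)^g$.

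\begin{lem}\label{odd}
\begin{enumerate}
\item For an extension $k'/k$, the group $W(k)$ maps into $W(k')$. If $[k':k]$ is odd, then $W(k)$ is the full preimage of $W(k')$.
\item Let $F$ be a totally real field of odd degree, linearly disjoint from $L$. Then $L$ and $LF$ have the same groups $W(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a finite extension $B'/B$ we have $\N_{B'/k}(\delta)=\N_{B/k}(\delta)^{[B':B]}$.

(i): The first claim holds because $B\otimes_kk'$ is a product of factors of $L^+\otimes k'$. The formula gives $\N_{k'/k}W(k')\subset W(k)$, which proves the second.

(ii): Use the formula, together with the fact that each $B\otimes F$ has a factor of odd degree over $B$.
\end{proof}

\begin{lem}\label{cyc}
Suppose that the image of $\Gamma_k$ in $\cG$ is a cyclic group $\langle x\rangle$. If $x$ stabilizes a CM type, then $W(k)=1$. Otherwise $W(k)$ contains the character sending $x$ to $-1$.
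\end{lem}

\begin{proof}
The preimage of an orbit in $Y^+$ is either two orbits interchanged by $\iota$, or one orbit of even length. The sign of $x$ on it is $1$ in the first case and $-1$ in the second. Moreover, $x$ stabilizes a CM type exactly when the second case never occurs.
\end{proof}

\begin{dfn}
We put
\begin{align*}
R(L)&:=\{a\in H(\Q)\mid a(x)=1\text{ for all $x\in\Gamma$ that stabilize a CM type}\},\\
S_p(L)&:=\{a\in H(\Q)\mid a_\ell\in W_\ell\text{ for all primes }\ell\neq p\}.
\end{align*}
Let $A_p\subset H(\Qp)$ be the subgroup generated by $W_p$ and the image of $S_p(L)$.
\end{dfn}

Thus $a\in R(L)$ means that $\sqrt a$ lies in every reflex field of $L$. In particular, the elements of $R(L)$ are characters of $\cG$.

\begin{lem}\label{cheb}
We have $a_0\in S_p(L)\subset R(L)$.
\end{lem}

\begin{proof}
The first assertion is clear. Let $a\in S_p(L)$, and let $x\in\Gamma$ stabilize a CM type. Choose a prime $\ell\neq p$, unramified in the Galois closure of $L(\sqrt a)$, whose Frobenius there is conjugate to $x$. Then $W_\ell=1$ by Lemma \ref{cyc}. Hence $a_\ell=1$, and so $a(x)=1$.
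\end{proof}

\subsection{Cocycles with prescribed localizations}

Let $\Lambda$ be a finite $\Gamma$-module and $\Lambda^\vee:=\Hom(\Lambda,\Qbar^\times)$. Let $\Sigma$ be a finite set of places containing $\infty$, the divisors of $\#\Lambda$ and the primes at which $\Lambda$ ramifies. The classes of $H^1(\Q,\Lambda)$ and of $H^1(\Q,\Lambda^\vee)$ that are unramified outside $\Sigma$ form finite groups. By Poitou--Tate duality, their localizations at $\Sigma$ are exact annihilators under the sum of the local pairings \cite[I, \S4]{Mil06}.

\begin{lem}\label{pt}
Suppose that $\Lambda$ is cyclic of $2$-power order. Let $E/\Q$ be a finite Galois extension such that $\Gamma_E$ acts trivially on $\Lambda$, and let $k\subset E$ be a quadratic field. Let $\Sigma$ be a finite set of places containing $\infty$, $2$ and the primes ramified in $E$. Suppose that classes $\xi_v\in H^1(\Q_v,\Lambda)$, $v\in\Sigma$, satisfy
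\[
\sum_{v\in\Sigma}\langle\xi_v,\eta_v\rangle=0
\]
for each $\eta\in H^1(\Q,\Lambda^\vee)$ that vanishes at almost all primes split in $k$. Then there is a cocycle $\xi\colon\Gamma\to\Lambda$ with these localizations, such that $\xi(\Gamma_E)=\Lambda$ and $\xi$ is unramified at every prime outside $\Sigma$ that is inert in $k$.
\end{lem}

\begin{proof}
Choose a prime $q\notin\Sigma$ that splits completely in $E$, and an unramified surjection $\xi_q\colon\Gamma_{\Q_q}\to\Lambda$. Let $\eta$ be as in the statement. Its restriction to $E(\zeta_{\#\Lambda})$ is a homomorphism vanishing at almost all primes of degree one, so it is zero. Hence $\eta_q$ is unramified and $\langle\xi_q,\eta_q\rangle=0$. The hypothesis therefore holds for $\Sigma_1:=\Sigma\cup\{q\}$.

By finiteness, there is a finite set $\Sigma_2$ of primes outside $\Sigma_1$, all split in $k$, with the following property. If a class of $H^1(\Q,\Lambda^\vee)$ is unramified outside $\Sigma_1$ and vanishes on $\Sigma_2$, then it vanishes at all primes outside $\Sigma_1$ that split in $k$. The family $(\xi_v)_{v\in\Sigma_1}$ is orthogonal to all such classes. By duality for $\Sigma_1\cup\Sigma_2$, it comes from a class $\xi$ unramified outside $\Sigma_1\cup\Sigma_2$. The condition at $q$ gives $\xi(\Gamma_E)=\Lambda$.
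\end{proof}

\section{Norm groups over local fields}\label{loc}

\subsection{Local norms}

For a field $k$ of characteristic zero, put $\cN(k):=\nu(T(k))$. This is the group of elements of $k^\times$ that are norms from $L\otimes k$ to $L^+\otimes k$. It contains $k^{\times2}$, and $\cN(\R)=\R_{>0}$.

\begin{lem}\label{norm}
If $k$ is a local field, then $\cN(k)/k^{\times2}$ and $W(k)$ are exact annihilators under the Hilbert symbol. Moreover $\nu(K_T)^\perp=W_p\langle u\rangle$.
\end{lem}

\begin{proof}
An element $c\in k^\times$ lies in $\cN(k)$ if and only if $(\delta,c)_B=1$ for every factor $B$ of $L^+\otimes k$. The projection formula $(\delta,c)_B=(\N_{B/k}\delta,c)_k$ gives the first claim. A unit that is a norm is the norm of a unit. Hence $\nu(K_T)=\Z_p^\times\cap\cN(\Qp)$, which gives the second.
\end{proof}

\subsection{Kottwitz maps}

Let $I$ be the inertia group of $\Qp$. For a finite unramified extension $k/\Qp$, the Kottwitz map is a surjection
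\[
\kappa\colon T(k)\to (X_*(T)_I)^{\Gal(\Qur/k)}.
\]
It is Galois equivariant and compatible with enlarging $k$. Its kernel $T(k)^\circ$ is the group of integral points of the connected N\'eron model. See \cite[\S7]{Kot97} and \cite[Corollaries 11.7.6 and B.8.7]{KP23}.

The norm $T(k)^\circ\to T(\Qp)^\circ=K_T^\circ$ is surjective. Indeed, the kernel of the corresponding map of group schemes is an unramified form of a power of the connected N\'eron model, so Lang's theorem and Hensel's lemma apply.

\begin{prop}\label{par}
The group $\nu(K_T^\circ)^\perp$ is the preimage of $W(\Qur)$ in $H(\Qp)$.
\end{prop}

\begin{proof}
Let $a\in H(\Qp)$. For $k/\Qp$ finite unramified and $t\in T(k)$ we have
\begin{equation}\label{proj}
(a,\nu(\N_{k/\Qp}t))_p=(a,\nu(t))_k.
\end{equation}
If $a$ maps into $W(\Qur)$, then it maps into $W(k)$ for some such $k$. The right side of \eqref{proj} is then trivial by Lemma \ref{norm}. The surjectivity of the norm gives $a\in\nu(K_T^\circ)^\perp$.

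Conversely, let $a\in\nu(K_T^\circ)^\perp$. Choose $k$ so that $\Gal(\Qur/k)$ acts trivially on $X_*(T)_I$, and let $k'/k$ be the unramified quadratic extension. The surjectivity of $\kappa$ gives $T(k')=T(k)T(k')^\circ$. The character $t\mapsto(a,\nu(t))_{k'}$ is trivial on $T(k')^\circ$ by \eqref{proj}. For $t\in T(k)$ its value is $(a,\nu(t)^2)_k=1$. Hence $a\in W(k')$ by Lemma \ref{norm}, and $a$ maps into $W(\Qur)$.
\end{proof}

\section{The question of Bruhat--Colliot-Th\'el\`ene--Sansuc--Tits}\label{glob}

\subsection{General theory}

For a compact open subgroup $U$ of $\cN(\Qp)$, put
\[
\Pi(U):=\cN(\Qp)/\cN(\Q)U.
\]
By Hilbert's Theorem 90, $\Ker\nu$ satisfies weak approximation. Hence $T(\Qp)/T(\Q)C\cong\Pi(\nu(C))$ for every compact open subgroup $C\subset T(\Qp)$.

\begin{thm}\label{dual}
The Hilbert symbol identifies the character group of $\Pi(U)$ with $(A_p\cap U^\perp)/W_p$.
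\end{thm}

\begin{proof}
Let $J$ be the id\`ele group of $\Q$. Let $J_0$ consist of the id\`eles with components in $\cN(\Q_v)$ for $v\neq p$, and in $\Qp^{\times2}$ at $p$. This is an open subgroup containing $J^2$, so $J/\Q^\times J_0$ is finite and killed by $2$. By class field theory and Lemma \ref{norm}, its characters are the products $\prod_v(a,\cdot)_v$ with $a\in S_p(L)$.

Let $c\in\cN(\Qp)$, viewed as an id\`ele supported at $p$. It follows that $c\in\Q^\times J_0$ if and only if $(a,c)_p=1$ for all $a\in S_p(L)$. On the other hand, $c\in\Q^\times J_0$ means that some rational number in $c\,\Qp^{\times2}$ lies in $\cN(\Q_v)$ for all $v$. By the Hasse norm theorem for $L/L^+$, this says that $c\in\cN(\Q)\Qp^{\times2}$. Thus the image of $\cN(\Q)$ in $H(\Qp)$ is $A_p^\perp$.

Finally, $\cN(\Q)U$ contains $\Qp^{\times2}$, because $U$ is open and $\Q^{\times2}$ is dense in $\Qp^{\times2}$. So $\Pi(U)$ is the quotient of $W_p^\perp$ by $A_p^\perp$ and the image of $U$. The theorem follows by duality.
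\end{proof}

\begin{dfn}
We call $L$ \emph{good at $p$} if $A_p=W_p$, and \emph{bad at $p$} if $u\in A_p\setminus W_p$.
\end{dfn}

\begin{cor}\label{gb}
The order of $\Pi(U)$ divides $4$ if $p>2$, and divides $8$ if $p=2$. If $L$ is good at $p$, then $\Pi(U)=1$ for all $U$. If $L$ is bad at $p$, then $\Pi(U)\neq1$ for all $U$. The group $\Pi(\nu(K_T))$ has order $2$ if $L$ is bad at $p$, and is trivial otherwise.
\end{cor}

\begin{proof}
The group $H(\Qp)$ has order $4$ if $p>2$, and $8$ if $p=2$. Also $u\in U^\perp$, since $U\subset\Z_p^\times$. Now apply Theorem \ref{dual} and Lemma \ref{norm}.
\end{proof}

\subsection{Galois CM fields}

In this subsection $L/\Q$ is Galois, so $\cG$ acts simply transitively on $Y$. An element $x$ stabilizes a CM type if and only if $\iota\notin\langle x\rangle$. Hence the non-trivial elements of $R(L)$ correspond to the fields $k$ satisfying condition (a) of Theorem \ref{m3}. Write $D_\ell\subset\cG$ for a decomposition group at $\ell$.

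\begin{lem}\label{gloc}
Let $k'$ be a field of characteristic zero, and $D$ the image of $\Gamma_{k'}$ in $\cG$. If $D$ has non-cyclic Sylow $2$-subgroups, then $W(k')=1$. Otherwise $R(L)$ maps into $W(k')$.
\end{lem}

\begin{proof}
If $\iota\notin D$, then $D$ stabilizes a CM type. So $W(k')=1$, and every $a\in R(L)$ is trivial on $D$.

If $\iota\in D$, then the preimage of each orbit in $Y^+$ is a regular $D$-set. So $W(k')$ is generated by the sign of the regular representation. This sign is non-trivial exactly when the Sylow $2$-subgroups of $D$ are cyclic, and it is then the only non-trivial quadratic character of $D$.
\end{proof}

Call a prime $\ell$ \emph{exceptional} for $a\in R(L)$ if $a_\ell\neq1$ and $D_\ell$ has non-cyclic Sylow $2$-subgroups. By Lemma \ref{gloc}, this is equivalent to $a_\ell\notin W_\ell$.

\begin{lem}\label{iso}
Suppose $4\mid d$, and let $a\in S_p(L)$. Then $a(\iota)=1$, and every $x$ with $a(x)=-1$ has order divisible by $4$. Moreover $(a,b)_p=1$ for every character $b\colon\cG\to\{\pm1\}$.
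\end{lem}

\begin{proof}
The kernel of $a$ contains an involution $y$. If $a(\iota)=-1$, then $\iota y$ is an involution other than $\iota$ with $a(\iota y)=-1$. This contradicts $a\in R(L)$, so $a(\iota)=1$. If $a(x)=-1$, then the $2$-part of $x$ differs from $\iota$ and has $\iota$ as a power. So its order is at least $4$.

Let $\ell\neq p$ with $a_\ell\neq1$. Then $D_\ell$ has a cyclic Sylow $2$-subgroup of order at least $4$, and hence a normal $2$-complement. So $b_\ell\in\{1,a_\ell\}$, and $\Ql(\sqrt a)$ lies in a cyclic quartic extension of $\Ql$. The latter fact gives $(a,a)_\ell=(a,-1)_\ell=1$. Thus $(a,b)_\ell=1$ for all $\ell\neq p$. Since $a>0$, the product formula gives $(a,b)_p=1$.
\end{proof}

\begin{thm}\label{gal}
The field $L$ fails to be good at $p$ if and only if some $a\in R(L)$ has $p$ as its one and only exceptional prime. In that case:
\begin{enumerate}
\item $W_p=1$ and $A_p=\{1,a_p\}$;
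\item $8\mid d$, and $16\mid d$ if $p>2$;
\item the ramification index of $L^+/\Q$ at $p$ is even.
\end{enumerate}
\end{thm}

\begin{proof}
The first statement follows from Lemmas \ref{cheb} and \ref{gloc}. Let $a$ be such a class. Then $a\in S_p(L)$, and a Sylow $2$-subgroup $P$ of $D_p$ is non-cyclic. In particular $4\mid d$.

(i): We have $W_p=1$ by Lemma \ref{gloc}. By Lemma \ref{iso}, $A_p$ is totally isotropic in the non-degenerate space $H(\Qp)$, whose dimension is $2$ or $3$. So $A_p$ has dimension one.

(ii): By Lemma \ref{iso}, $P$ contains an element of order $4$. Hence $\#P\geq8$.

Suppose $p>2$ and $16\nmid d$. Then $P$ is a Sylow subgroup of $\cG$, and the order of $\Ker(a)/\langle\iota\rangle$ is twice an odd number. This quotient has a normal subgroup of odd order and index $2$. Its preimage is $\langle\iota\rangle\times O$, where $O$ is the set of elements of odd order in $\Ker(a)$. So $O$ is normal in $\cG$, and $\cG/O\cong P$. Since $P$ is non-cyclic, $\cG$ has two quadratic characters that are independent on $D_p$. They generate $H(\Qp)$. Lemma \ref{iso} now gives $a_p=1$, a contradiction.

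(iii): If the index is odd, then $P$ meets the inertia group inside $\langle\iota\rangle$. So $P/\langle\iota\rangle$ is cyclic. But $\iota$ is a square in $P$ by Lemma \ref{iso}. Hence $P$ is cyclic, a contradiction.
\end{proof}

\begin{rem}\label{abel}
Suppose that $\cG$ is abelian. Then $R(L)\neq1$ if and only if $\cG^e=\langle\iota\rangle$ for some $e\geq1$, and the only non-trivial element of $R(L)$ is then $x\mapsto x^e\in\langle\iota\rangle\cong\{\pm1\}$. So there is at most one field $k$ to test in Theorem \ref{m3}.

Indeed, such a character clearly lies in $R(L)$. Conversely, let $1\neq a\in R(L)$, and choose $x\notin\Ker(a)$ of least $2$-power order $2^m$. If $h\in\Ker(a)$ had order $2^m$, then so would $xh$, and $\iota=(xh)^{2^{m-1}}=\iota h^{2^{m-1}}$, which is absurd. So we may take for $e$ the product of $2^{m-1}$ and the odd part of $d$. The exponent of $\cG$ determines $m$, and hence $a$.
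\end{rem}

\subsection{Proofs of the affirmative theorems}

We return to arbitrary CM fields. By Lemma \ref{cheb}, if $R(L)=\langle a_0\rangle$, then $L$ is good at every prime.

\begin{prop}\label{four}
If $d=4$, then $R(L)=\langle a_0\rangle$.
\end{prop}

\begin{proof}
The group $\cG$ is a transitive subgroup of the dihedral group of order $8$. If it is cyclic, then $a_0$ is its only non-trivial quadratic character. Otherwise $\Ker(a_0)$ is the group of double transpositions of $Y$. It is generated by its two involutions other than $\iota$, and each of these stabilizes a CM type.
\end{proof}

\begin{dfn}
Let $g$ be odd. A non-abelian finite simple group $S$ is \emph{$g$-admissible} if it has a subgroup $Q$ of odd order such that the $S$-conjugacy class of $Q$ is stable under $\mathrm{Aut}(S)$, and $Q$ is transitive on every transitive $S$-set of cardinality dividing $g$.
\end{dfn}

\begin{thm}\label{frat}
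Suppose that $g$ is odd and that every non-abelian composition factor of $\cG$ is $g$-admissible. Then $R(L)=\langle a_0\rangle$.
\end{thm}

\begin{proof}
Since $a_0(\iota)=-1$, it is enough to prove the following statement.

\emph{Let a finite group $\cG$ act transitively on a set $Y$, and let $\iota$ be a central involution without fixed points. Suppose that $Y^+=Y/\langle\iota\rangle$ has odd cardinality $g$, and that the image $\cG^+$ of $\cG$ in the permutation group of $Y^+$ has only $g$-admissible non-abelian composition factors. If $a\colon\cG\to\{\pm1\}$ is a character trivial on $\iota$ and on all stabilizers of CM types, then $a=1$.}

We use induction on $g$. We may assume that the action on $Y$ is faithful. The case $g=1$ is then clear, so let $g>1$. The kernel $N$ of $\cG\to\cG^+$ is a $2$-group.

\textbf{Step 1.} Let $M^+$ be a minimal normal subgroup of $\cG^+$. Its orbits have a common odd length greater than $1$, so it is not a $2$-group. Hence it is generated by elements of odd order. We claim that $M^+$ has a subgroup $Q^+$ of odd order, with the same orbits, such that $\cG^+=M^+N_{\cG^+}(Q^+)$.

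If $M^+$ is abelian, take $Q^+=M^+$. Otherwise $M^+=S_1\times\cdots\times S_j$ with each $S_i$ simple and $g$-admissible. Let $Q_i\subset S_i$ be given by admissibility, chosen compatibly with isomorphisms between the factors, and put $Q^+=\prod Q_i$. The orbits of $S_i$ have lengths dividing $g$, so $Q_i$ has the same orbits as $S_i$. As the factors commute, $Q^+$ has the same orbits as $M^+$. Every $\cG^+$-conjugate of $Q^+$ is an $M^+$-conjugate, and the claim follows.

\textbf{Step 2.} By the Schur--Zassenhaus theorem, $Q^+$ lifts to a subgroup $Q\subset\cG$, uniquely up to conjugation by $N$. Put $\cG_1:=N_\cG(Q)$, and let $M$ be the preimage of $M^+$. The Frattini argument gives $\cG=M\cG_1$. The group $M$ is generated by $N$ and elements of odd order, and $N=[N,Q]\,C_N(Q)$ by coprime action. Hence $a(M)=a(C_N(Q))$, and so $a(\cG)=a(\cG_1)$.

\textbf{Step 3.} The group $\cG_1$ contains $\iota$ and acts on $Y_1:=Q\backslash Y$. The $Q$-orbits have odd length, so $\iota$ has no fixed point in $Y_1$. The cardinality of $Y_1/\langle\iota\rangle=M^+\backslash Y^+$ is a proper divisor of $g$. The groups $\cG_1$ and $\cG$ induce the same transitive permutation group on this set, so the hypotheses hold for $(\cG_1,Y_1)$. A CM type of $Y_1$ pulls back to a CM type of $Y$. By induction $a(\cG_1)=1$, and therefore $a=1$.
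\end{proof}

\begin{lem}\label{adm}
Let $g$ be odd. If $g$ is a prime power or has no divisor in $\cP$, then every non-abelian finite simple group $S$ is $g$-admissible.
\end{lem}

\begin{proof}
If $g$ is a power of the odd prime $q$, take a Sylow $q$-subgroup.

Suppose that $g$ has no divisor in $\cP$. If $S$ has no proper subgroup of index dividing $g$, take $Q=1$. Otherwise let $S_0$ be such a subgroup. A maximal subgroup containing it has odd index $n\notin\cP$. So $S\cong\fA_n$, and this maximal subgroup is a point stabilizer $\fA_{n-1}$.

We claim that $S_0=\fA_{n-1}$. If this fails and $n=5$, then $15\mid g$, whereas $15\in\cP$ because of $\fA_6$. If it fails and $n\geq7$, then the simple group $\fA_{n-1}$ has a maximal subgroup of index dividing $g$. This index is odd, so it differs from $n-1$ and lies in $\cP$. Both cases are impossible.

It remains to treat the natural action of $\fA_n$. Write $n=q_1\cdots q_j$ as a product of primes, and let $Q=\prod\Z/q_i$ act on itself by translations. Multiplication by a primitive root on the first factor normalizes $Q$ and is an odd permutation. So the $\fA_n$-class of $Q$ is stable under the symmetric group, which is $\mathrm{Aut}(\fA_n)$.
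\end{proof}

The next statement is the only one that uses the classification of finite simple groups.

\begin{prop}\label{dens}
The odd integers with no divisor in $\cP$ have positive lower density.
\end{prop}

\begin{proof}
By \cite{CNT82}, the number of $n\leq x$ that are degrees of primitive groups other than the alternating and symmetric groups of degree $n$ is $2\pi(x)+O(x^{1/2})$. The numbers $q$ and $q+1$, with $q$ prime, account for $2\pi(x)+O(1)$ of them. So $\cP$ has $O(x^{1/2})$ composite elements up to $x$.

By \cite{Gur83}, a prime in $\cP$ is $11$, $23$, or of the form $(q^j-1)/(q-1)$ with $q$ a prime power. If $j=2$, then $q$ is even. So there are $O(x^{1/2}\log x)$ such primes up to $x$. Hence $\sum_{n\in\cP}1/n$ converges.

Choose $y\geq2$ with $\sum_{n\in\cP,\,n>y}1/n<1/2$. The integers with no prime factor at most $y$ have a density $\rho>0$. For any $z>y$, those among them with a divisor in $\cP$ have upper density at most $\rho/2+\sum_{n\in\cP,\,n>z}1/n$. Now let $z\to\infty$.
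\end{proof}

\subsection{Construction of negative examples}

Elements of number fields with prescribed signs and finitely many prescribed local square classes are chosen below by weak approximation.

\begin{prop}\label{exgal}
Let $d=2^s$, with $s\geq4$ if $p>2$ and $s\geq3$ if $p=2$. There is a Galois CM field of degree $d$ that is bad at $p$.
\end{prop}

\begin{proof}
Choose a prime $r\equiv5\bmod8$ such that $p$ is inert in $k:=\Q(\sqrt r)$, and let $a$ be the class of $r$. The quartic subfield $E$ of $\Q(\zeta_r)$ is a cyclic CM field containing $k$. We construct $L\supset E$ such that $x^2=\iota$ whenever $a(x)=-1$, and such that $p$ is the one and only exceptional prime for $a$. Since $a_p=u$, Theorem \ref{gal} then shows that $L$ is bad at $p$.

\textbf{Case 1. $p=2$ and $d=8$.} This example is from \cite[\S4.3]{Oki21}. Take $L=E(\sqrt q)$, where $q\equiv3\bmod4$ is a prime that is a square modulo $r$. Then $D_2=\cG\cong\Z/4\times\Z/2$. The group $D_r$ is cyclic, $q$ splits in $k$, and all other primes are unramified.

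\textbf{Case 2. $p>2$ and $d=16$.} Let $\Lambda=\Z/4$, with $\Gamma$ acting through $a$. Put $\Sigma=\{\infty,2,p,r\}$. Let $\xi_p$ be the image of the ramified class $p\in H(\Qp)$ under the inclusion $i\colon\Z/2\to\Lambda$, and put $\xi_v=0$ for the other $v\in\Sigma$.

We check the hypothesis of Lemma \ref{pt}. Let $\eta$ vanish at almost all primes split in $k$. Its restriction to $k$ is the class in $k^\times/k^{\times4}$ of an element $z$ that is a fourth power at almost all primes of degree one. By the Chebotarev theorem $z=w^2$ with $w\in k$, and every element of $\Gamma_k$ fixes $\sqrt w$ or $\sqrt{-w}$. A group is not a union of two proper subgroups, so $z$ is a fourth power in $k$. Thus $\eta$ is inflated from $\Gal(k/\Q)$, with values in $(\Lambda^\vee)^{\Gamma_k}$. As $k$ is real, this group is $\Lambda^\vee[2]=\Ker(i^\vee)$. Hence $i^\vee\eta=0$, and so $\langle\xi_p,\eta_p\rangle=0$.

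Lemma \ref{pt} gives a cocycle $\xi$, and the homomorphism
\[
\Gamma\to\Lambda\rtimes\Gal(E/\Q),\qquad x\mapsto(\xi(x),x|_E)
\]
is surjective. Let $L$ be the fixed field of its kernel, and $y$ a generator of $\Gal(E/\Q)$. Since $\xi_\infty=0$, complex conjugation maps to the central element $\iota=(0,y^2)$. So $L$ is a CM field. The elements with $a=-1$ are the $(t,y^{\pm1})$, and their squares equal $\iota$.

The groups $D_2$ and $D_r$ are cyclic, because $\xi_2=0$ and $\xi_r=0$. Primes outside $\Sigma$ are split in $k$ or unramified in $L$. Finally, $D_p$ contains $\iota$ because $p$ is inert in $k$, and its inertia subgroup contains the involution $(2,1)$. So $D_p$ is not cyclic.

\textbf{Case 3. Larger $d$.} Start from the field $L$ of Case 1 or 2. Adjoin the square roots of distinct primes $q_i$ that are congruent to $1$ modulo $8$ and modulo every prime ramified in $L$. The decomposition groups at the primes ramified in $L$ do not change, and each $q_i$ splits in $k$. The identity $x^2=\iota$ for $a(x)=-1$ persists.
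\end{proof}

\begin{prop}\label{ex8}
There is a CM field of degree $8$, whose Galois closure has $2$-power degree, that is bad at $p$.
\end{prop}

\begin{proof}
Choose positive rational numbers $a$ and $e$ with $a_p=u$ and $e_p=p$. Put $k=\Q(\sqrt a)$ and $E=k(\sqrt e)$. Define $\alpha\colon\Gamma\to(\Z/8)^\times$ by
\[
a(x)=-1\iff\alpha(x)\in\{3,5\},\qquad e(x)=-1\iff\alpha(x)\in\{3,7\}.
\]
Let $\Lambda=\Z/8$, with $\Gamma$ acting through $\alpha$. Let $\Sigma$ consist of $\infty$, $2$, $p$ and the primes ramified in $E$. Lemma \ref{pt}, with all $\xi_v=0$, gives a cocycle $\xi_0$.

Choose a negative rational number $c$ with $c_p=1$, and with $c_\ell=a_\ell$ for the other primes $\ell\in\Sigma$. View $c$ as a homomorphism $\Gamma\to4\Lambda$, and put $\xi=\xi_0+c$. Then $x\cdot t=\alpha(x)t+\xi(x)$ is a transitive action of $\Gamma$ on $Y=\Z/8$. Complex conjugation acts as the central involution $\iota\colon t\mapsto t+4$. So this action defines a CM field $L$ of degree $8$, with $\cG\subset\Z/8\rtimes(\Z/8)^\times$.

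At $p$, after a translation, the action is $t\mapsto\alpha(x)t$, where $\alpha(x)$ takes all four values. The preimages of the orbits in $Y^+$ are $\{0,4\}$, $\{2,6\}$ and $\{1,3,5,7\}$. Their sign characters are $1$, $e_p$ and $1$. Hence $W_p=\langle e_p\rangle$, which does not contain $a_p$.

It remains to prove $a_\ell\in W_\ell$ for $\ell\neq p$. If $\ell\in\Sigma$, then after a translation $\Gamma_{\Ql}$ acts on $\{0,4\}$ through $c_\ell=a_\ell$. If $\ell$ splits in $k$, then $a_\ell=1$.

Suppose that $\ell\notin\Sigma$ is inert in $k$. Inertia acts through $\langle\iota\rangle$. So the decomposition group lies in $\langle\iota,x\rangle$, where $x\colon t\mapsto\alpha t+\beta$ is a Frobenius element and $\alpha\in\{3,5\}$. There are two possibilities.
\begin{itemize}
\item Either $\alpha=3$ and $2\nmid\beta$, or $\alpha=5$ and $4\nmid\beta$. Then $x^2$ is a non-zero translation, so $\iota\in\langle x\rangle$. Lemma \ref{cyc} gives $a_\ell\in W_\ell$.
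\item Otherwise $(\alpha-1)t+\beta$ takes both of the values $0$ and $4$. So $xt=t$ and $xt'=t'+4$ for some $t$ and $t'$. The product of the sign characters on $\{t,t+4\}$ and $\{t',t'+4\}$ is $1$ at $\iota$ and $-1$ at $x$. Hence it equals $a_\ell$.
\end{itemize}
Therefore $a\in S_p(L)$, and $L$ is bad at $p$.
\end{proof}

\begin{rem}\label{unram}
Repeat this construction with $a_p=p$ and $e_p=u$. Again $a\in S_p(L)$, and now $W_p=\langle u\rangle$. Inertia at $p$ acts through $t\mapsto5t$. So $L^+$ is unramified at $p$, and the set $\{1,5\}$ shows that $a\in W(\Qur)$. By Proposition \ref{par}, Theorem \ref{dual} and Corollary \ref{gb}, we have $\Pi(\nu(K_T))=1$ but $\Pi(\nu(K_T^\circ))\neq1$. In view of Section \ref{shim}, (T) is affirmative at Bruhat--Tits level and negative at parahoric level.
\end{rem}

The next two constructions use the following totally real fields.

\begin{lem}\label{fields}
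Let $m\geq3$ be odd, and let $z_1,\ldots,z_m\in H(\Qp)$ have product $1$. There is a totally real field $F$ of degree $2m$, with solvable Galois closure, such that:
\begin{enumerate}
\item $F\otimes\Qp\cong\prod_i\Qp[t]/(t^2-z_i)$;
\item for each prime $\ell$ unramified in $F$, the algebra $F\otimes\Ql$ has a field factor of odd degree.
\end{enumerate}
If $m=3$, the Galois closure can be taken linearly disjoint from any given Galois number field.
\end{lem}

\begin{proof}
Choose a large prime $q$ that splits completely in $\Q(\zeta_m,p^{1/m})$. The subfield $F'$ of $\Q(\zeta_q)$ of degree $m$ is totally real, and $p$ splits completely in it. Choose a totally positive $\theta_0\in F'$ with square classes $z_i$ at the places above $p$, and with valuations $(1,1,0,\ldots,0)$ above some other completely split prime. Put $\theta=\theta_0\N_{F'/\Q}(\theta_0)$. Then $\theta$ is not a square, it has the same classes above $p$, and $\N_{F'/\Q}(\theta)$ is a square. So $F=F'(\sqrt\theta)$ satisfies (i).

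Let $\ell$ be unramified in $F$. There is an odd number of places of $F'$ above $\ell$, each of odd degree. If all of them were inert in $F$, then $\N_{F'/\Q}(\theta)$ would be an odd power of the unramified non-square class at $\ell$. So one of them splits, which proves (ii).

If $m=3$, the Galois closure has group $\fA_4$. Each of its Galois subfields other than $\Q$ contains $F'$, which is ramified at $q$. This gives the last claim.
\end{proof}

\begin{prop}\label{ex4m}
For odd $m\geq3$, there is a CM field of degree $4m$, with solvable Galois closure, that is bad at $p$.
\end{prop}

\begin{proof}
Apply Lemma \ref{fields} to $(u,p,up,u,\ldots,u)$. Choose a negative rational number $a$ with $a_p=u$, and with $a_\ell=1$ for all $\ell\neq p$ ramified in $F$. Put $L=F(\sqrt a)$. Then $W_\ell$ is generated by the elements $a^{[B:\Ql]}$, with $B$ a factor of $F\otimes\Ql$. So $W_p=1$ by (i), and $a\in S_p(L)$ by (ii).
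\end{proof}

\begin{prop}\label{exmany}
Let $B\subset H(\Qp)$ be a subgroup containing $u$. There is a CM field with $\#\Pi(\nu(K_T^\circ))=\#B$.
\end{prop}

\begin{proof}
Let $b_1,\ldots,b_r$ generate $B$. Use Lemma \ref{fields} to choose sextic fields $F_0,\ldots,F_r$ with linearly disjoint Galois closures, taking $(u,p,up)$ for $F_0$ and $(1,1,1)$ for the others. Put $L^+=F_0\otimes\cdots\otimes F_r$. Let $\Sigma$ be the set of primes other than $p$ that ramify in $L^+$.

For $i\geq1$, choose a totally positive $\delta_i\in F_i$ that is a square at all places above $\Sigma$, and has classes $(b_i,1,1,1,1,1)$ above $p$. Choose a negative rational number $c$ with $c_p=1$. Put
\[
\delta=c\,\delta_1\cdots\delta_r,\qquad L=L^+(\sqrt\delta),\qquad a_i=\N_{F_i/\Q}(\delta_i).
\]

We claim that $a_i\in S_p(L)$. At $\ell\in\Sigma$ it is a square. For $\ell\notin\Sigma\cup\{p\}$ and each $j\neq i$, choose a factor $Z_j$ of $F_j\otimes\Ql$ of odd degree. Then $(F_i\otimes\Ql)\otimes\bigotimes_{j\neq i}Z_j$ is a direct factor of $L^+\otimes\Ql$. Since $[F_i:\Q]$ is even, the norm of $\delta$ from this factor is $a_i$ modulo squares. This proves the claim, and so $A_p\supset B$.

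Every factor of $L^+\otimes\Qp$ is quadratic over $\Qp$, and the corresponding component of $\delta$ lies in $\Qp^\times$, with class in $B$. Hence $W_p=1$. Over $\Qur$ the factors coming from $\Qp(\sqrt u)$ split, and each $b_i$ occurs as the class of $\delta$ in one of them. So $W(\Qur)$ is the image of $B$. Since $u\in B$, Proposition \ref{par} gives $\nu(K_T^\circ)^\perp=B$. Now apply Theorem \ref{dual}.
\end{proof}

For the last example we need a known approximation theorem. The field $\Q(x_1,\ldots,x_5)^{\fA_5}$ is purely transcendental over $\Q$ by Maeda \cite{Mae89}. Consequently, homomorphisms $\Gamma_{\Q_v}\to\fA_5$, given at finitely many places $v$ (finite or infinite), are up to conjugacy the restrictions of one homomorphism $\Gamma\to\fA_5$; see \cite[\S5]{Sal82}. Adding places with images of orders $3$ and $5$ makes this homomorphism surjective.

\begin{prop}\label{ex30}
There is a CM field of degree $30$ that is bad at $p$.
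\end{prop}

\begin{proof}
Let $\fA_5\cong\mathrm{PSL}_2(\mathbb F_5)$ act doubly transitively on $\{1,\ldots,6\}$. The stabilizer of an unordered pair is a Klein four group $\Delta=\{1,s_1,s_2,s_3\}$. It has three orbits $P_1,P_2,P_3$, each a pair. The involution $s_i$ fixes $P_i$ pointwise and acts non-trivially on the other two pairs. An element of order $3$ in the normalizer of $\Delta$ sends $P_i$ to $P_{i+1}$, with indices modulo $3$. Let $y_i$ be the character of $\Delta$ with kernel $\langle s_i\rangle$.

Choose a totally real $\fA_5$-extension $M/\Q$ with decomposition group $\Delta$ at $p$, such that $(y_1,y_2,y_3)=(u,p,up)$ in $H(\Qp)$. Put $L^+=M^\Delta$. We identify $Y^+$ with the set of the $15$ pairs, the inclusion $L^+\subset M$ corresponding to $P_1$. Choose $\varepsilon\in L^+$ with $L^+(\sqrt\varepsilon)=M^{\langle s_2\rangle}$. Its conjugates $\varepsilon_P$ are squares in $M$, and $\varepsilon_{P_i}\in L^+$ represents the character $y_{i+1}$.

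Let $F$ be the sextic field fixed by the stabilizer of a point. For $\theta\in F$ with conjugates $\theta_1,\ldots,\theta_6$, put $\theta_P=\prod_{j\in P}\theta_j$. We have $F\otimes\Qp\cong\prod_i\Qp(\sqrt{y_i})$, and the three local norms of $\theta$ are the $\theta_{P_i}$. Choose $\theta$ totally positive, a square at all places above the primes $\ell\neq p$ ramified in $M$, and with
\[
(\theta_{P_1},\theta_{P_2},\theta_{P_3})=(u,1,1)\quad\text{in }H(\Qp).
\]
This is possible because $u$ is a norm from $\Qp(\sqrt u)$. Choose a negative rational number $c$ with $c_p=u$, and put
\[
\delta=c\,\varepsilon\,\theta_{P_1},\qquad L=L^+(\sqrt\delta),\qquad a=\N_{F/\Q}(\theta).
\]
The conjugates of $\delta$ are the $\delta_P=c\,\varepsilon_P\theta_P$, which are negative. So $L$ is a CM field of degree $30$, and $a_p=u$.

\textbf{The prime $p$.} The three fixed pairs $P_i$ contribute the classes $u\cdot p\cdot u$, $u\cdot up$ and $u\cdot u$. The other twelve pairs form three regular $\Delta$-orbits, each consisting of the pairs that meet two given $P_i$ and $P_j$. The corresponding factor is the completion of $M$, in which $\varepsilon_P$ is a square. So the norm of $\delta$ is $c^4(\theta_{P_i}\theta_{P_j})^2$ times a square. Hence $W_p=\langle p\rangle$, which does not contain $u$.

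\textbf{The primes $\ell\neq p$.} If $\ell$ ramifies in $M$, then $a_\ell=1$. Otherwise its decomposition group is cyclic of order $1$, $2$, $3$ or $5$. By Lemma \ref{odd} (i), we may pass to an extension $k/\Ql$ of odd degree. After conjugation, $\Gamma_k$ then acts on $M$ either trivially or through $\langle s_3\rangle$.

In the first case all $\delta_P$ lie in $W(k)$, and all $\varepsilon_P$ are squares in $k$. Hence
\[
a=\delta_{\{1,2\}}\delta_{\{3,4\}}\delta_{\{5,6\}}\cdot\delta_{\{1,2\}}\delta_{\{1,3\}}\delta_{\{2,3\}}\in W(k).
\]

In the second case $\varepsilon_{P_1}$ and $\varepsilon_{P_3}$ have the same class in $H(k)$, because $y_2(s_3)=y_1(s_3)=-1$. So $\theta_{P_1}\theta_{P_3}=\delta_{P_1}\delta_{P_3}\in W(k)$. A pair with one point in $P_2$ and one in $P_3$ has an orbit of length two. Its factor is the quadratic extension of $k$ generated by $M$, and the norm of $\delta$ from it is $\theta_{P_2}$ modulo squares. Hence $a=\theta_{P_1}\theta_{P_2}\theta_{P_3}\in W(k)$.

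Therefore $a\in S_p(L)$, and $L$ is bad at $p$.
\end{proof}

\begin{rem}\label{inf}
Each of these constructions gives infinitely many fields, because $L$ can be made to ramify at an arbitrarily large prime. In Proposition \ref{exgal}, take $r$ large. In the others, give the negative rational number $a$ or $c$ odd valuation at one further large prime.
\end{rem}

\section{Connected components of Shimura varieties}\label{shim}

\subsection{Unitary similitude groups}

Let $n=\dim_LV$, which is odd. Let $\sml\colon G_V\to\G_m$ be the multiplier and $U_V$ its kernel. The center of $G_V$ is $T$, and $\sml$ restricts to $\nu$ on it. The homomorphism
\[
\rho\colon G_V\to T,\qquad h\mapsto\det(h)\sml(h)^{-(n-1)/2}
\]
satisfies $\nu\circ\rho=\sml$. Therefore $\sml(G_V(k))=\cN(k)$ for every field $k$ of characteristic zero.

The next two statements are the reduction of \cite[\S5]{Oki21}, in the form that we need.

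\begin{lem}\label{level}
We have $\sml(K_p)=\nu(K_T)$ if $K_p$ is Bruhat--Tits, and $\sml(K_p)=\nu(K_T^\circ)$ if $K_p$ is parahoric.
\end{lem}

\begin{proof}
A Bruhat--Tits subgroup is compact and contains the central subgroup $K_T$. So $K_T\subset K_p$ and $\rho(K_p)\subset K_T$. A parahoric subgroup is the kernel of the Kottwitz map on a Bruhat--Tits subgroup \cite[Appendix, Proposition 3]{PR08}. By functoriality of this map, $K_T^\circ\subset K_p$ and $\rho(K_p)\subset K_T^\circ$. In both cases, apply $\sml$ to the first inclusion and $\nu$ to the second.
\end{proof}

\begin{prop}\label{orb}
For every compact open $K_p$, the multiplier induces a bijection
\[
\pi_0(\Sh_{K_p}(G_V,X_V))/G_V(\A_f^p)\cong\Pi(\sml(K_p)).
\]
\end{prop}

\begin{proof}
Since $\cN(\R)=\R_{>0}$, the group $G_V(\R)=\R_{>0}U_V(\R)$ is connected. So $X_V$ is connected, and the set of components at level $K$ is $G_V(\Q)\backslash G_V(\A_f)/K$.

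The map $G_V(\A_f)\to\pi_0(\Sh_{K_p}(G_V,X_V))$ is surjective. Indeed, let $h$ represent a given point of the limit at some level $K_0^pK_p$. The elements of $hK_0^p$ representing it at the deeper levels form a filtered family of non-empty compact sets, which has a common point. Hence the set of orbits is $G_V(\Q)\backslash G_V(\Qp)/K_p$.

The multiplier maps this set onto $\Pi(\sml(K_p))$. Suppose that $h,h'\in G_V(\Qp)$ have the same image. After changing $h$ within its double coset, we have $h'\in U_V(\Qp)h$. The group $U_V$ is a rational variety by the Cayley transform, so $U_V(\Q)$ is dense in $U_V(\Qp)$ \cite[\S7.1]{PR94}. Thus $U_V(\Qp)\subset U_V(\Q)\,hK_ph^{-1}$, and $h'\in U_V(\Q)hK_p$.
\end{proof}

\subsection{Proofs of the main theorems}

By Proposition \ref{orb} and Corollary \ref{gb}, (T$_{V,K_p}$) is affirmative for all $V$ and $K_p$ if $L$ is good at $p$. It is negative for all $V$ and $K_p$ if $L$ is bad at $p$.

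\begin{proof}[Proof of Theorem \ref{m1}]
In each case $L$ is good at $p$. This follows from Theorem \ref{gal} in cases (i) and (ii), from Proposition \ref{four} in case (iii), from Theorem \ref{frat} in case (iv), and from Theorem \ref{frat} with Lemma \ref{adm} in case (v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{m2}]
Suppose that $L$ is bad at $p$. Let $F$ be a cyclic field of odd degree whose conductor is a large prime. Then $LF$ is bad at $p$ by Lemma \ref{odd} (ii). It is Galois, or has solvable Galois closure, if $L$ has that property. So we may multiply the degree of an example by any odd number.

Now (i) follows from Proposition \ref{exgal}. For (ii), use Proposition \ref{ex4m} if $d\equiv4\bmod8$, Proposition \ref{ex8} if $d\equiv8\bmod16$, and Proposition \ref{exgal} if $16\mid d$. Assertion (iii) follows from (ii) if $4\mid d$, and from Proposition \ref{ex30} otherwise. Remark \ref{inf} gives infinitely many fields in each case.
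\end{proof}

\begin{proof}[Proof of Theorem \ref{m3}]
By Theorem \ref{gal}, $L$ is good at $p$ unless some $k=\Q(\sqrt a)$ satisfies (a) and (b). For any such $k$ we have $W_p=1$ and $A_p=\{1,a_p\}$. By Theorem \ref{dual} and Proposition \ref{orb}, there are then two orbits if $a_p\in\sml(K_p)^\perp$, and one orbit otherwise.

At Bruhat--Tits level this condition says $a_p=u$, by Lemmas \ref{level} and \ref{norm}. At parahoric level it says $a\in W(\Qur)$, by Lemma \ref{level} and Proposition \ref{par}. By Lemma \ref{gloc}, the latter holds exactly when $a_p=u$ or the inertia group has cyclic Sylow $2$-subgroups. This is condition (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{m4}]
The upper bounds follow from Corollary \ref{gb}, Lemma \ref{level} and Proposition \ref{orb}. Imaginary quadratic fields give one orbit. Every other divisor of $\#H(\Qp)$ is the order of a subgroup containing $u$, so it occurs for infinitely many fields by Proposition \ref{exmany} and Remark \ref{inf}.
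\end{proof}

\end{document}
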